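# Recovering Structured Data From Non-Linear Measurements With Fast, Pointwise Gaussian Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of signal recovery from non-linear measurements rests on Gaussian designs, which need quadratic time and memory. We show that a cascade of fast Fourier transforms can replace them at the same sampling rate. For every $r$, we construct a random $m\times n$ matrix that is applied in $r(m+n)$ operations, up to logarithmic factors. After conditioning on one likely event, which does not depend on the signal, the joint law of any $r$ adaptively chosen products with the matrix and its transpose lies between $1-\varepsilon$ and $1+\varepsilon$ times its Gaussian counterpart. The cost is optimal up to the logarithms. The error is multiplicative and applies to all Borel sets, so Gaussian union bounds and chaining arguments carry over. In particular, the generalized Lasso keeps its Gaussian guarantee for every measurable non-linearity, every fusion rule and every convex constraint, without bias, dithering or logarithmic oversampling. We also obtain a guarantee that is uniform over all sparse sources and all distortions of bounded variation.

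**Key words.** Non-linear and distributed measurements, structured random matrices, generalized Lasso, uniform mixing, Stiefel manifold

## 1 Introduction

Suppose that a structured source $x_0\in\mathbb R^n$ is observed through an unknown distortion, $y_i=f(\langle a_i,x_0\rangle)$. If the vectors $a_i$ are Gaussian, one may ignore the distortion and fit a linear model. This observation of Brillinger [Bri82] was carried into high dimensions by Plan and Vershynin [PV16]. Genzel and Jung [GJ20] extended it to $M$ sensor nodes whose distorted readings are added by the channel:

$$y_i=\sum_{j=1}^M f_j(\langle a_i^j,x_0\rangle)+e_i,\qquad i=1,\dots,m. \tag{1.1}$$

These results use the exact distribution of the design. Already for sub-Gaussian vectors, the estimator can have a bias that does not vanish as $m$ grows. A Gaussian design, however, costs each node $mn$ stored numbers and as many operations per source. For linear measurements, the usual remedy is a design based on the fast Fourier transform. Genzel and Jung list the non-linear counterpart as an open problem [GJ20, Sec. 5], since such designs lack the statistical properties that the proofs require. We address three questions:

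- **(Q1)** Is there a fast design that permits unbiased recovery under arbitrary non-linearities and fusion rules?
- **(Q2)** Does it need more measurements than a Gaussian design?
- **(Q3)** Does each estimator need a new analysis, or can the Gaussian analysis be reused?

### 1.1 Algorithmic Approaches

**The cascade design.** Let $N$ be a power of two and let $F$ be the unitary discrete Fourier matrix of size $N$. A *mask* is a diagonal matrix with independent entries, uniform on the complex unit circle. Let $B$ be block diagonal with $N/2$ blocks $\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. A *round* is the random unitary matrix

$$D_5\,B\,\Pi\,D_4\,F\,D_3\,F\,D_2\,F\,D_1, \tag{1.2}$$

where the masks $D_1,\dots,D_5$ and the uniform permutation matrix $\Pi$ are independent. A *cascade of length $T$* is a product of $T$ independent rounds.

> **Algorithm 1.1 (Cascade Design).**
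> *Input:* Dimensions $m,n$, a power of two $N\ge\max\{m,n\}$, and a length $T$.
> 1. Draw independent cascades $U_1,U_2$ of length $T$.
> 2. Independently draw an upper bidiagonal matrix $\Sigma\in\mathbb R^{N\times N}$ with independent entries $\Sigma_{j,j}\sim\chi_{2(N-j+1)}$ and $\Sigma_{j,j+1}\sim\chi_{2(N-j)}$.
>
> *Output:* The upper left $m\times n$ block $A$ of $\operatorname{Re}(U_2\Sigma U_1)$, in factored form.

This matrix is described by $O(TN)$ numbers. A product with $A$ or $A^{\mathsf T}$ takes $O(TN\log N)$ operations.

**The estimator.** Let $A^j\in\mathbb R^{m\times n}$ have rows $a_i^j$. For $X=[x^1\cdots x^M]\in\mathbb R^{n\times M}$, put $\mathcal A(X)=\sum_jA^jx^j$. Given a convex set $K\subset\mathbb R^{n\times M}$, we solve

$$\min_{X\in K}\ \|y-\mathcal A(X)\|_2 . \tag{$P_K$}$$

The direct and lifting methods of [GJ20] correspond to particular choices of $K$ (Example 2.6).

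### 1.2 Main Contributions

Our main result, Theorem 2.2, says that $T\asymp r\log^5(N/\varepsilon)$ rounds make $A$ *pointwise Gaussian*. After conditioning on a single event of probability at least $1-\varepsilon$,

$$\mathbb P[(Ax_1,\dots,Ax_r)\in E]=(1\pm\varepsilon)\,\mathbb P[(Gx_1,\dots,Gx_r)\in E] \tag{1.3}$$

for all vectors $x_1,\dots,x_r$ and all Borel sets $E$, where $G$ is standard Gaussian. The vectors may be chosen adaptively, and products with the transpose are allowed. The linear dependence on $r$ is necessary.

Because $E$ is arbitrary, the non-linearities need no continuity. Because the error is relative, an exponentially small Gaussian probability stays exponentially small. Thus $r=2$ already suffices for statements about exponentially many vectors at once.

Theorem 2.5 uses this to answer (Q1) and (Q2): the Gaussian guarantees of [GJ20] hold for the cascade design, up to numerical constants, and for arbitrary fusion rules. Section 3 addresses (Q3) with uniform recovery, iterative methods and embeddings into normed spaces.

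### 1.3 Related Literature

**Non-linear measurements.** Earlier guarantees for structured designs treat particular non-linearities or algorithms. Dirksen, Jung and Rauhut [DJR20] study one-bit measurements with partial Gaussian circulant matrices, for sparsity up to about $\sqrt n$. Xu and Jacques [XJ20] treat dithered uniform quantizers. Dirksen, Mendelson and Stollenwerk [DMS22] show that a double circulant matrix shares two properties of Gaussian matrices, and deduce dithered binary embeddings of general sets with logarithmic losses. Dudeja and Bakhshizadeh [DB20] prove asymptotic universality for linearized message passing in phase retrieval. We know of no earlier guarantee for a near-linear time design that covers all measurable non-linearities at the Gaussian rate.

**Fast random rotations.** Repeated randomized Fourier transforms and Kac's walk are established tools for Euclidean dimension reduction [AR14, JPSSS20, SX26]. Closest to Theorem 2.2 are two recent mixing results. Pillai, Smith and Vaikuntanathan [PSV26] prove Wasserstein mixing of the first $r$ columns of Kac's walk. Chen, Qin, Song, Yao and Zhao [CQSYZ26] prove total variation mixing of its parallel version on Stiefel manifolds. These errors are additive, and in near-linear time they are too large for a union bound over exponentially many events. Approximate unitary designs [BHH16] do have a relative error, but they compare only polynomial moments of bounded degree. They can be finitely supported, so they do not imply (1.3).

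**Borrowed techniques.** Our phase alignment is a version of the contractive couplings of Oliveira [Oli09] and Pillai and Smith [PS17]. Following a contraction by a perturbation of many angles is the strategy of [PS18]. The uncertainty principle uses the covering estimates of [RV08, KMR14], and we split vectors into large and small entries as in [KW11, DMS22]. The passage from pointwise bounds to adaptive queries is a continuous form of Patarin's H-coefficient method [Pat08]. The main new ingredient is Lemma 6.4. It makes each round of the coupling fail with probability only $\exp(-N/\operatorname{polylog}N)$, whatever the value of $r$. This is small enough to outweigh a crude bound on the density.

### 1.4 Outline and Notation

Section 2 states the main results and Section 3 extends them. Sections 4 and 5 discuss their scope. The proofs are in Section 6 and the appendix.

- $C,c>0$ are numerical constants, and $a\lesssim b$ means $a\le Cb$.
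- $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\psi_2}$ are the Frobenius, operator and sub-Gaussian norms.
- $w(S)=\mathbb E\sup_{h\in S}\langle g,h\rangle$ is the Gaussian mean width. The *conic mean width* of $K$ at $X$ is the mean width of $\{(X'-X)/\|X'-X\|_F: X'\in K\setminus\{X\}\}$, taken to be zero if this set is empty.
- An inequality between measures means that it holds on every Borel set.

## 2 Main Results

### 2.1 Pointwise Gaussian Designs

**Definition 2.1.** An *$r$-step strategy* interacts with a matrix $A$ as follows. At step $t\le r$, it chooses vectors $x_t,z_t$ as Borel functions of the previous answers and receives $(Ax_t,A^*z_t)$. The list of answers is the *transcript* $\operatorname{Tr}(A)$.

A random matrix $A\in\mathbb R^{m\times n}$ is *$(r,\varepsilon)$-Gaussian* if every $r$-step strategy with real queries satisfies

$$(1-\varepsilon)\operatorname{Law}(\operatorname{Tr}(G))\le\operatorname{Law}(\operatorname{Tr}(A))\le(1+\varepsilon)\operatorname{Law}(\operatorname{Tr}(G)),$$

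where $G\in\mathbb R^{m\times n}$ has independent $\mathcal N(0,1)$ entries.

Randomized strategies are covered by conditioning on their internal randomness.

**Theorem 2.2 (Cascade Design – Algorithm 1.1).** *There is a numerical constant $C$ with the following property. Let $r\in\mathbb N$, $\varepsilon\in(0,\frac12]$ and $\ell=\log(N/\varepsilon)$. Suppose that*

$$N\ge C\ell^4\qquad\text{and}\qquad T\ge C\,r\,\ell^5 .$$

*Then there is an event $\mathcal E$ with $\mathbb P[\mathcal E]\ge1-\varepsilon$ such that the output of Algorithm 1.1, conditioned on $\mathcal E$, is $(r,\varepsilon)$-Gaussian.*

The event $\mathcal E$ does not depend on the strategy, so its failure probability is paid only once in a union bound. The first condition can always be met by enlarging $N$. For fixed $r$ and inverse polynomial $\varepsilon$, a product costs $O(N\log^6N)$ operations.

**Remark 2.3.** (1) *The cost is optimal up to logarithms.* Let $r\le\min\{m,n\}$. The first $r$ columns of an $(r,\varepsilon)$-Gaussian matrix have a density on $\mathbb R^{mr}$, and its first $r$ rows have a density on $\mathbb R^{nr}$. The matrix computed by a linear circuit depends polynomially on the circuit's constants, and there are countably many circuit layouts. Hence such a circuit almost surely needs at least $r\max\{m,n\}$ real constants.

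(2) *Plain subsampling and discrete masks cannot answer (Q1).* With rows of a Walsh–Hadamard matrix and $f=\operatorname{sign}$, the sources $(1,0,0,\dots)$ and $(1,\frac12,0,\dots)$ give the same data. More generally, suppose a design takes countably many values. Then the readings of $x_0$ lie in a countable set $S$. The function $f(v)=v\,\mathbf 1\{v\notin S\}$ acts as the identity under a Gaussian design, but here it returns only zeros.

### 2.2 Recovery via the Lasso

**Model 2.4 (General Distributed Observations).** Let $A^1,\dots,A^M$ be independent and $(2,\frac1{2M})$-Gaussian. Let $x_0\in\mathbb R^n$ be a unit vector, and let

$$y_i=\Phi\big(\langle a_i^1,x_0\rangle,\dots,\langle a_i^M,x_0\rangle,e_i\big),\qquad i=1,\dots,m.$$

Here $\Phi$ is an unknown measurable function, and the $e_i$ are independent copies of a random variable $e$, independent of the designs. We assume that $\Phi(g,e)$ is sub-Gaussian for an independent $g\sim\mathcal N(0,I_M)$.

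For a subspace $\mathcal L\subset\mathbb R^M$, let $\mu_{\mathcal L}$ be the orthogonal projection of $\mu=\mathbb E[\Phi(g,e)g]$ onto $\mathcal L$, and put

$$\sigma=\|\Phi(g,e)-\langle\mu_{\mathcal L},g\rangle\|_{\psi_2}.$$

Suppose the nodes run Algorithm 1.1 independently, with the parameters of Theorem 2.2 for $r=2$ and $\varepsilon\le\frac1{2M}$. Conditioning on their $M$ events preserves independence. Every result under Model 2.4 therefore applies to them, with $M\varepsilon$ added to the failure probability.

**Theorem 2.5 (Generalized Lasso).** *Assume Model 2.4. Let $K\subset\mathbb R^{n\times M}$ be a convex set of matrices whose rows lie in $\mathcal L$, and suppose that $x_0\mu_{\mathcal L}^{\mathsf T}\in K$. Let $w$ be the conic mean width of $K$ at this point. If $\delta\in(0,1]$ and*

$$m\ge C\delta^{-2}w^2,$$

*then with probability at least $1-C\exp(-c\delta^2m)$, every minimizer $\hat X$ of $(P_K)$ satisfies*

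$$\|\hat X-x_0\mu_{\mathcal L}^{\mathsf T}\|_F\lesssim\sigma\delta .$$

**Example 2.6.** Consider (1.1) with an $s$-sparse source. Assume that $\mathbb Ef_j(g_j)=0$ and that the noise is centered with $\|e\|_{\psi_2}\le\nu$. Then $\mu_j=\mathbb E[f_j(g_j)g_j]$. Put $\bar\mu=\frac1M\sum_j\mu_j$. The width bounds below are those of [GJ20, Sec. 6.1].

(1) *The direct method.* Take $\mathcal L=\operatorname{span}\{\mathbf 1\}$ and $K=\{x\mathbf 1^{\mathsf T}:\|x\|_1\le\|\bar\mu x_0\|_1\}$. Then $w^2\lesssim s\log(2n/s)$. With $\hat X=\hat x\mathbf 1^{\mathsf T}$, the theorem gives

$$\|\hat x-\bar\mu x_0\|_2\lesssim\Big(\frac1M\sum_j\|f_j(g_j)-\bar\mu g_j\|_{\psi_2}^2+\frac{\nu^2}M\Big)^{1/2}\delta .$$

(2) *The lifting method.* Take $\mathcal L=\mathbb R^M$, and let $K$ consist of the matrices whose Euclidean row norms sum to at most $\|x_0\|_1\|\mu\|_2$. Then $w^2\lesssim s\max\{M,\log(2n/s)\}$, and the theorem recovers $x_0\mu^{\mathsf T}$.

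In both cases, the sampling rate and the error bound are the Gaussian ones from [GJ20, Sec. 2].

> *For the cascade design, the price of structure is a polylogarithmic factor in the running time. The number of measurements and the accuracy change only by numerical constants.*

## 3 Extensions

### 3.1 Uniform Recovery

A deployed network keeps one design while its source and its distortions change. The next result allows both to be chosen with knowledge of the design. It covers clipping and all monotone quantizers with bounded range.

**Theorem 3.1 (Direct Method – Uniform Version).** *Let $A^1,\dots,A^M$ be independent and $(2,\frac1{2M})$-Gaussian, and let $m\ge C(s+M)\log(2mn)$. With probability at least $1-C/(mn)$, the following holds simultaneously for*

- *all $s$-sparse unit vectors $x_0$ and all $e\in\mathbb R^m$;*
- *all $V>0$ and all functions $f_1,\dots,f_M$ of total variation at most $V$ and Gaussian mean zero.*

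*Given the observations (1.1), every solution $\hat x$ of the direct method satisfies*

$$\|\hat x-\bar\mu x_0\|_2\lesssim V\sqrt{\frac{(s+M)\log(2mn)}m}+\frac{\|e\|_2}{\sqrt{mM}} .$$

### 3.2 Iterative Methods

For algorithms based on matrix–vector products, no new analysis is needed.

**Corollary 3.2.** *Let $A^1,\dots,A^M$ be independent and $(r+1,\varepsilon)$-Gaussian. Let $y$ be any measurable function of $(A^1x_0,\dots,A^Mx_0)$ and of independent noise. Consider an algorithm that receives $y$ and otherwise accesses each design through $r$ steps as in Definition 2.1. The law of its output lies between $(1-\varepsilon)^M$ and $(1+\varepsilon)^M$ times the corresponding law under Gaussian designs.*

This covers projected gradient descent, power iteration and approximate message passing with arbitrary measurable updates. It also applies when $\mu=0$, as in phase retrieval. Since the comparison is two-sided, it transfers lower bounds and exact limit laws as well as upper bounds.

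### 3.3 Further Extensions

The same principle gives a fast form of Dvoretzky's theorem.

**Corollary 3.3.** *Let $A$ be $(2,\frac12)$-Gaussian. Let $\|\cdot\|\le b\|\cdot\|_2$ be a norm on $\mathbb R^m$, let $S$ be a non-empty set of unit vectors in $\mathbb R^n$, and let $u\ge1$. With probability at least $1-2e^{-u^2}$,*

$$\sup_{x\in S}\big|\,\|Ax\|-\mathbb E\|g\|\,\big|\lesssim b\,(w(S)+u),\qquad g\sim\mathcal N(0,I_m).$$

For example, all of $\ell_2^n$ embeds into $\ell_1^m$ with distortion $1+\delta$ and $m=O(\delta^{-2}n)$, in time $O(m\log^6m)$. Indyk's fast embedding [Ind07] is explicit, but has $m=n^{1+o(1)}$.

## 4 Practical Applications

In the sensor network of [GJ20], take $\varepsilon=(MN)^{-2}$. Each node then stores $O(N\log^5(MN))$ numbers in place of $mn$, and the nodes need no shared randomness. The receiver evaluates $\mathcal A$ and its adjoint in time near-linear in $MN$.

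Our constants are large, and we do not claim a speed-up at moderate dimensions. As with a Gaussian design, each node must be able to apply a prescribed linear map to the source. The results assume exact real arithmetic. By Remark 2.3(2), continuous randomness is unavoidable in any statement that covers all measurable non-linearities.

## 5 Conclusion and Outlook

The Gaussian theory of non-linear recovery largely depends on the joint law of a few matrix–vector products. Theorem 2.2 reproduces this law, including its rarest events, at nearly the smallest possible cost. Three problems remain open here.

- *Fewer transforms.* We have not optimized the power of the logarithm. Can a $(2,\frac12)$-Gaussian matrix be applied in time $O(N\log N)$?
- *Certification.* The event $\mathcal E$ is likely, but we have no efficient test for it.
- *Prescribed designs.* When the physics fixes the design, Remark 2.3(2) shows that one must restrict the source or the non-linearity. We do not determine the weakest such restriction.

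## 6 Proofs of the Main Results

### 6.1 Proof of Theorem 2.2

Throughout Subsections 6.1 and 6.2 we assume $N\ge C\ell^4$, with $C$ chosen after all other constants. In particular, $N$, $\ell$ and $N/\ell^4$ may be assumed to exceed any numerical constant.

Let $\mathcal V_r=\{X\in\mathbb C^{N\times r}:X^*X=I_r\}$, and let $\lambda$ be its unitarily invariant probability measure. The core of the paper is the following mixing theorem.

**Theorem 6.1.** *Let $1\le r\le N$, let $\beta=3e^{-\ell}$, and let $U$ be a cascade of length $T\ge Cr\ell^5$. There is an event of probability at least $1-2e^{-\ell}$, conditionally on which*

$$(1-\beta)\lambda\le\operatorname{Law}(UX)\le(1+\beta)\lambda\qquad\text{for all }X\in\mathcal V_r. \tag{6.1}$$

Pointwise bounds extend to adaptive queries. The next statement is proved in Appendix A.1.

**Proposition 6.2.** *Suppose that a random unitary matrix $U$ satisfies (6.1) on $\mathcal V_{\min\{2r,N\}}$. Let $Q$ be Haar unitary. For every $r$-step strategy with complex queries, the law of $\operatorname{Tr}(U)$ lies between $1-\beta$ and $1+\beta$ times that of $\operatorname{Tr}(Q)$.*

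*Proof of Theorem 2.2.* Let $\Gamma\in\mathbb C^{N\times N}$ have independent standard normal real and imaginary parts. Householder bidiagonalization [DE02] and unitary invariance show that $\Gamma$ has the law of $Q_2\Sigma Q_1$, where $Q_1,Q_2$ are Haar unitary and the three factors are independent.

Apply Theorem 6.1, with $\min\{2r,N\}$ in place of $r$, to $U_1$ and to $U_2$. Let $\mathcal E$ be the intersection of the two events. It has probability at least $1-4\varepsilon/N$, and conditioning on it preserves the independence of $U_1,U_2,\Sigma$.

For fixed $U_2$ and $\Sigma$, one step of a strategy for $A$ is simulated by one step for $U_1$. By Proposition 6.2, replacing $U_1$ with $Q_1$ changes the law of the transcript by a factor in $[1-\beta,1+\beta]$. Next fix $Q_1$ and $\Sigma$, and replace $U_2$ with $Q_2$ in the same way. The resulting matrix is a block of $\operatorname{Re}\Gamma$, which is standard Gaussian. Since $\beta=3\varepsilon/N$, the total factor lies in $[1-\varepsilon,1+\varepsilon]$. ∎

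### 6.2 Proof of Theorem 6.1

#### One Round

Put $\delta_0=1/200$ and $k=\lfloor c_1N/\ell^4\rfloor$, where $c_1>0$ is a sufficiently small numerical constant. We call the factor $W=FD_2F$ in (1.2) the *key* of the round. A key is *spreading* if all its entries have modulus at most $\ell/\sqrt N$ and all its $k\times k$ submatrices have operator norm at most $\delta_0$.

**Lemma 6.3.** *A key is spreading with probability at least $1-e^{-\ell^2/5}$.*

This uncertainty principle is proved in Appendix A.2. Call a Hermitian matrix $H$ *visible* if

$$\sum_j|H_{jj}|\ge c_0\|H\|_F,\qquad c_0=2^{-13}.$$

**Lemma 6.4.** *Fix a spreading key $W$ and a Hermitian matrix $H\in\mathbb C^{N\times N}$ of any rank. Define*

$$H_1=(WD_1)H(WD_1)^*,\quad H_2=(FD_3)H_1(FD_3)^*,\quad H_3=(B\Pi D_4)H_2(B\Pi D_4)^*.$$

*With probability at least $1-e^{-q}$, one of $H_1,H_3$ is visible. Here $q=c_2k$ for a numerical constant $c_2>0$.*

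*Proof.* Assume $\|H\|_F=1$. We repeatedly use that an $L$-Lipschitz function $\varphi$ of the angles of a mask satisfies

$$\mathbb P[\pm(\varphi-\mathbb E\varphi)\ge u]\le e^{-u^2/(4\pi L^2)}. \tag{6.2}$$

This follows from Gaussian concentration, because a uniform angle is a $\sqrt{2\pi}$-Lipschitz function of a standard normal variable.

*Step 1: The mass spreads over the rows.* Let $\|Y\|_{[k]}$ be the largest Frobenius norm of a set of $k$ rows of $Y$. Then $\|H_1\|_{[k]}=\|WD_1H\|_{[k]}$. Write $H=Y_0+Y_1$, where $Y_0$ retains the $k$ rows of largest norm. Since $W$ is spreading, $\|WD_1Y_0\|_{[k]}\le\delta_0$.

The norm of each row of $WD_1Y_1$ has second moment at most $\ell^2/N$ and is $\ell/\sqrt N$-Lipschitz in the angles. By (6.2),

$$\mathbb E\|WD_1Y_1\|_{[k]}\le C\sqrt k\,\ell\sqrt{\log N/N}\le\delta_0 .$$

The rows of $Y_1$ have norm at most $k^{-1/2}$, so $\|WD_1Y_1\|_{[k]}$ is $k^{-1/2}$-Lipschitz. Hence $\|H_1\|_{[k]}\le3\delta_0$, except with probability $e^{-ck}$.

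*Step 2: The mass spreads over the entries.* Fix such an $H_1$ and suppose it is not visible. Form $H'$ by setting to zero the $k$ largest rows of $H_1$, the corresponding columns, and the diagonal. Then $\|H_1-H'\|_F\le6\delta_0+c_0\le7\delta_0$. All rows and columns of $H'$ have norm at most $k^{-1/2}$.

Let $\xi_a$ denote the diagonal entries of $D_3$. Each entry of $(FD_3)H'(FD_3)^*$ has the form

$$Z=\sum_{a\ne b}c_{ab}\,\xi_a\bar\xi_b,\qquad|c_{ab}|=|H'_{ab}|/N .$$

Thus $\mathbb E|Z|^2=\|H'\|_F^2/N^2$. In the expansion of $\mathbb E|Z|^4$, a monomial $\prod_{i\le4}\xi_{a_i}\bar\xi_{b_i}$ survives only if $b_i=a_{\pi(i)}$ for one of the nine fixed-point-free permutations $\pi$ of four elements. By Cauchy–Schwarz, each $\pi$ contributes at most $(\sum|c_{ab}|^2)^2$. So $\mathbb E|Z|^4\le9(\mathbb E|Z|^2)^2$, and Hölder's inequality gives $\mathbb E|Z|\ge\|H'\|_F/(3N)$.

Consider the norm $\rho(Y)=N^{-1}\sum_{j,l}|Y_{jl}|$, which is at most $\|Y\|_F$. The variable $\rho((FD_3)H'(FD_3)^*)$ has mean at least $(1-7\delta_0)/3$ and is $2k^{-1/2}$-Lipschitz. Except with probability $e^{-ck}$, we therefore have

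$$\rho(H_2)\ge(1-7\delta_0)/3-\delta_0-7\delta_0\ge1/4 .$$

*Step 3: A random matching moves mass to the diagonal.* Fix such an $H_2$. Call an entry *large* if its modulus is at least $1/(8N)$. The moduli of the large entries sum to at least $N/8$. By Cauchy–Schwarz there are at least $N^2/64$ of them, and so at least $N^2/128$ lie off the diagonal.

The blocks of $B$ and the permutation $\Pi$ define a uniform perfect matching of the indices. The expected number of matched pairs $\{j,l\}$ with $(H_2)_{jl}$ large is at least $N/256$. A transposition changes this number by at most $2$. By the bounded differences inequality for permutations, there are at least $N/512$ such pairs, except with probability $e^{-cN}$.

Condition on $\Pi$. The mask $D_4$ multiplies the matched entries by independent uniform phases. Each large one then has a real part of modulus at least $1/(16N)$ with probability at least $2/3$. So at least $N/1024$ pairs have this property, except with probability $e^{-cN}$.

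Conjugating $\begin{pmatrix}a&z\\\bar z&b\end{pmatrix}$ by a block of $B$ gives the diagonal entries $\frac{a+b}2\pm\operatorname{Re}z$. Their moduli sum to at least $2|\operatorname{Re}z|$. Hence

$$\sum_j|(H_3)_{jj}|\ge\frac N{1024}\cdot\frac1{8N}=c_0.$$

The four failure probabilities sum to at most $e^{-c_2k}$, since $k$ is large. ∎

From now on, $t=\lceil C_1r\ell^5\rceil$ for a large numerical constant $C_1$. Suppose that each of $t$ rounds fails with conditional probability at most $e^{-q}$, given the past. Then at least half of them fail with probability at most

$$2^te^{-qt/2}\le e^{-qt/4}\le e^{-cC_1Nr\ell}=:p_0 . \tag{6.3}$$

#### Contraction

For $X,Y\in\mathbb C^{N\times r}$, put

$$H(X,Y)=\frac{XY^*-YX^*}{2\mathrm i}.$$

This matrix is Hermitian of rank at most $2r$, and $H(QX,QY)=QH(X,Y)Q^*$.

**Lemma 6.5.** *Let $X,Y\in\mathcal V_r$ satisfy $\|X-Y\|_F\le\frac12$. If $H(X,Y)$ is visible, there is a diagonal unitary matrix $\Delta$, depending measurably on $(X,Y)$, with*

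$$\|X-\Delta Y\|_F^2\le\Big(1-\frac{c_0^2}{16r}\Big)\|X-Y\|_F^2 .$$

*Proof.* Write $H=H(X,Y)$ and $Z=Y-X$. From $Y^*Y=I$ we get $X^*Z+Z^*X=-Z^*Z$. Hence

$$2\mathrm iHX=XZ^*X-Z=-(I+XX^*)Z-XZ^*Z .$$

It follows that $\|H\|_F\ge\frac12(\|Z\|_F-\|Z\|_F^2)\ge\frac14\|Z\|_F$.

Let $\alpha_j=(XY^*)_{jj}$, so that $H_{jj}=\operatorname{Im}\alpha_j$ and $\sum_j|\alpha_j|\le r$. Set $\Delta_{jj}=\alpha_j/|\alpha_j|$, or $1$ if $\alpha_j=0$. Then

$$\|X-Y\|_F^2-\|X-\Delta Y\|_F^2=2\sum_j(|\alpha_j|-\operatorname{Re}\alpha_j)\ge\sum_{\alpha_j\neq0}\frac{(\operatorname{Im}\alpha_j)^2}{|\alpha_j|}\ge\frac1r\Big(\sum_j|H_{jj}|\Big)^2 .$$

Visibility completes the proof. ∎

**Lemma 6.6.** *Let $U'$ be a cascade of length $t$ with fixed spreading keys, and put $n_0=\lceil2\pi\sqrt r\rceil$. For every $X\in\mathcal V_r$, the matrix $U'X$ can be coupled with some $Z\sim\lambda$ so that*

$$\mathbb P\big[\|U'X-Z\|_F>n_0e^{-ct/r}\big]\le n_0p_0 .$$

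*Proof.* Write an independent Haar unitary matrix as $e^{\mathrm iS}$, with $S$ Hermitian and $\|S\|_{\rm op}\le\pi$. Start $n_0+1$ chains at the points $X^{(j)}=e^{\mathrm ijS/n_0}X$, $0\le j\le n_0$. Neighbours are at distance at most $\frac12$, and $X^{(n_0)}\sim\lambda$.

Apply the factors of $U'$ to all chains, with one modification at each mask $D$ of type $D_3$ or $D_5$. If the current matrix $H(X^{(j-1)},X^{(j)})$ is visible, let $\Delta_j$ be the matrix from Lemma 6.5. Otherwise let $\Delta_j=I$. Chain $j$ then uses the mask $D\Delta_1\cdots\Delta_j$.

The matrices $\Delta_j$ depend only on the past. So, given $S$, every chain is driven by independent uniform masks and permutations. In particular, chain $0$ ends at $U'X$, and chain $n_0$ ends at a point $Z\sim\lambda$.

At a modified mask, the distance of the $j$-th pair becomes $\|X^{(j-1)}-\Delta_jX^{(j)}\|_F$. It therefore never increases. In each round, until this pair is first found visible, both members are multiplied by the same matrices. Apply Lemma 6.4 with the masks of chain $j-1$. It shows that the pair contracts in this round with conditional probability at least $1-e^{-q}$.

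By (6.3), the final distance of the pair is at most $e^{-ct/r}$, except with probability $p_0$. A union bound and the triangle inequality finish the proof. ∎

#### Smoothing

Let $V$ be a cascade of length $t$. Given its permutations, it is a smooth function of its $d=5Nt$ angles $\theta\in(\mathbb R/2\pi\mathbb Z)^d$. Suppose that $\theta_a$ is the $j$-th angle of some mask, and let $P$ be the product of all factors to the right of that mask. Let $u_a$ be the $j$-th column of $P^*$. Then

$$\partial_aV=\mathrm iVu_au_a^*,\qquad u_a^*Hu_a=(PHP^*)_{jj},\qquad\|u_a\|_2=1,\qquad\|\partial_bu_a\|_2\le1 . \tag{6.4}$$

Define

$$\gamma(\theta)=\min\Big\{\sum_{a=1}^d|u_a^*Hu_a|\ :\ H=H^*,\ \operatorname{rank}H\le2r,\ \|H\|_F=1\Big\}.$$

By (6.4), $\gamma$ is $2d^{3/2}$-Lipschitz. The event $\{\gamma>2\}$ does not refer to any point of $\mathcal V_r$.

**Lemma 6.7.** *Given any spreading keys, $\mathbb P[\gamma\le2]\le N^{CNr}p_0$.*

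*Proof.* For a fixed $H$, Lemma 6.4 and (6.3) show that $\sum_a|u_a^*Hu_a|\ge c_0t/2$, except with probability $p_0$. This sum is $5t\sqrt N$-Lipschitz in $H$.

Every admissible $H$ equals $YZ^*$ for some $Y,Z\in\mathbb C^{N\times2r}$ of Frobenius norm at most $\sqrt{2r}$. By the volumetric bound, the admissible set has a $c_0/(20\sqrt N)$-net with at most $N^{CNr}$ points. A union bound over the net gives $\gamma\ge c_0t/4>2$ with the stated probability. ∎

**Lemma 6.8.** *Let $\Lambda=32d^{5/2}$. If $X,Y\in\mathcal V_r$ and $\eta=\|X-Y\|_F\le1/\Lambda$, then for all Borel sets $E\subset\mathcal V_r$,*

$$\mathbb P[\gamma>2,\ VX\in E]\le e^{\Lambda\eta}\,\mathbb P[VY\in E].$$

*Proof.* Fix the permutations. We construct a change of angles that compensates for replacing $X$ with $Y$. Join the two points in $\mathcal V_r$ by

$$X_\tau=\big((1-\tau)X+\tau Y\big)\big(I-\tau(1-\tau)(Y-X)^*(Y-X)\big)^{-1/2},\qquad\tau\in[0,1].$$

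Differentiation gives $\|\dot X_\tau\|_F\le2\eta$. Equip the tangent space $\mathcal T_\tau=\{Z:X_\tau^*Z+Z^*X_\tau=0\}$ with the real Frobenius inner product, and define

$$J=J_{\tau,\theta}:\mathbb R^d\to\mathcal T_\tau,\qquad Jv=\mathrm i\sum_av_au_au_a^*X_\tau .$$

For $Z\in\mathcal T_\tau$ we have

$$(J^*Z)_a=-u_a^*H(X_\tau,Z)u_a,\qquad2\mathrm iH(X_\tau,Z)X_\tau=-(I+X_\tau X_\tau^*)Z .$$

The second identity gives $\|H(X_\tau,Z)\|_F\ge\frac12\|Z\|_F$. The first then gives $\|J^*Z\|_2\ge\gamma\|Z\|_F/(2\sqrt d)$. So on the open set $\{\gamma>1\}$, the map $J$ has the smooth right inverse $J^+=J^*(JJ^*)^{-1}$, of norm at most $2\sqrt d$.

By (6.4), $\|\partial_bJ\|_{\rm op}\le2\sqrt d$. The space $\mathcal T_\tau$ does not depend on $\theta$, and

$$\partial_bJ^+=(I-J^+J)(\partial_bJ)^*(JJ^*)^{-1}-J^+(\partial_bJ)J^+ .$$

Hence $\|\partial_bJ^+\|_{\rm op}\le16d^{3/2}$. The vector field $v_\tau(\theta)=-J_{\tau,\theta}^+\dot X_\tau$ therefore satisfies

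$$\|v_\tau\|_2\le4\sqrt d\,\eta,\qquad|\operatorname{div}v_\tau|\le\Lambda\eta .$$

Follow $\dot\theta_\tau=v_\tau(\theta_\tau)$ from a point of $\{\gamma>2\}$. Along the way, $\gamma$ changes by at most $8d^2\eta\le\frac14$, so the solution exists up to time $1$. The time-one map $\Psi$ is smooth and injective. By Liouville's formula, its Jacobian determinant is at least $e^{-\Lambda\eta}$. Moreover,

$$\frac{\mathrm d}{\mathrm d\tau}\big(V(\theta_\tau)X_\tau\big)=V(\theta_\tau)\big(Jv_\tau+\dot X_\tau\big)=0 .$$

Thus $\Psi$ maps $\{\gamma>2,\ VX\in E\}$ into $\{VY\in E\}$. Compare the volumes of these sets and average over the permutations. ∎

*Proof of Theorem 6.1.* Since $N$ is large, we have $d\le e^{4\ell}$ and $\Lambda\le e^{11\ell}$.

*A crude bound.* All balls of radius $1/\Lambda$ in $\mathcal V_r$ have the same measure. By the volumetric bound, this measure is at least $(1+2\Lambda\sqrt r)^{-2Nr}$. Integrate Lemma 6.8 over $Y$ in the ball around $X$, and use $\int\mathbb P[VY\in E]\,\mathrm d\lambda(Y)=\lambda(E)$. This gives

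$$\mathbb P[\gamma>2,\ VX\in E]\le e^{CNr\ell}\lambda(E)\qquad\text{for all }X\in\mathcal V_r, \tag{6.5}$$

where $C$ does not depend on $C_1$.

*The upper bound.* Let $U'$ and $V$ be independent cascades of length $t$. Let $\mathcal E'$ be the event that all keys of $U'$ are spreading and that $V$ satisfies $\gamma>2$. For large $C_1$, Lemmas 6.3 and 6.7 give

$$1-\mathbb P[\mathcal E']\le2te^{-\ell^2/5}+N^{CNr}p_0\le e^{-\ell}.$$

Fix spreading keys of $U'$, and couple $U'X$ with $Z\sim\lambda$ as in Lemma 6.6, independently of $V$. Put $\eta=n_0e^{-ct/r}$, so that $\Lambda\eta\le e^{-2\ell}$. Apply Lemma 6.8 where $\|U'X-Z\|_F\le\eta$, and apply (6.5) elsewhere. Since $VZ\sim\lambda$, we obtain

$$\mathbb P[\gamma>2,\ VU'X\in E\mid\text{keys of }U']\le\big(e^{\Lambda\eta}+n_0p_0\,e^{CNr\ell}\big)\lambda(E)\le(1+e^{-\ell})\lambda(E),$$

again for large $C_1$. Hence the Markov kernel $\mathsf K(X,E)=\mathbb P[VU'X\in E\mid\mathcal E']$ satisfies $\mathsf K(X,\cdot)\le(1+\beta)\lambda$ for every $X$.

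*The lower bound.* Every random unitary matrix preserves $\lambda$, so $\lambda\mathsf K=\lambda$. The kernel $\mathsf K'(X,\cdot)=(1+\beta)\lambda-\mathsf K(X,\cdot)$ is non-negative. Expanding its square gives

$$0\le(\mathsf K')^2(X,\cdot)=\mathsf K^2(X,\cdot)-(1-\beta^2)\lambda .$$

So $\mathsf K^2$ satisfies both inequalities in (6.1). It is the kernel of a cascade of length $4t$, conditioned on two independent copies of $\mathcal E'$. Further independent rounds preserve (6.1). ∎

### 6.3 Proofs of Theorem 2.5 and the Results of Section 3

Let $A^1,\dots,A^M$ be independent and $(2,\frac1{2M})$-Gaussian. Since $(1+\frac1{2M})^M\le2$, we have the following transfer rule.

> **(T)** An event determined by independent noise and by the products of each $A^j$ with two fixed vectors has at most twice the probability that it has under Gaussian designs.

We also use two known facts.

- **(F1)** (Talagrand's comparison inequality; see [Ver18, Sec. 8.6].) Let $S$ be a non-empty set of unit vectors. Let $(Z_h)$ be a process on $S\cup\{0\}$ with continuous paths, $Z_0=0$ and $\|Z_h-Z_{h'}\|_{\psi_2}\le b\|h-h'\|_2$. For $u\ge1$, we have $\sup_S|Z_h|\lesssim b(w(S)+u)$ with probability at least $1-2e^{-u^2}$.
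- **(F2)** (Schechtman; see [Ver18, Sec. 11.1].) For a standard Gaussian matrix $G$ and a norm $\|\cdot\|\le b\|\cdot\|_2$, the process $Z_h=\|Gh\|-\mathbb E\|Gh\|$ satisfies $\|Z_h-Z_{h'}\|_{\psi_2}\lesssim b\|h-h'\|_2$.

An increment of $H\mapsto\|\mathcal A(H)\|$ involves two products with each $A^j$. By (T), the bound in (F2) remains true for $\mathcal A$, with the Gaussian mean as centering. So for every set $S\subset\mathbb R^{n\times M}$ of unit-norm matrices and every $u\ge1$, (F1) gives

$$\sup_{H\in S}\big|\,\|\mathcal A(H)\|-\mathbb E\|g\|\,\big|\lesssim b\,(w(S)+u),\qquad g\sim\mathcal N(0,I_m), \tag{6.6}$$

with probability at least $1-2e^{-u^2}$. The case $M=1$ is Corollary 3.3.

*Proof of Theorem 2.5.* Let $X^\natural=x_0\mu_{\mathcal L}^{\mathsf T}$ and $z=y-\mathcal A(X^\natural)$. Let $S$ be the set of normalized differences that defines $w$. If $S$ is empty, there is nothing to prove. Put $u=c\delta\sqrt m$ with $c$ small. We may assume $u\ge1$, since otherwise the probability bound is trivial. By (6.6),

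$$\inf_{H\in S}\|\mathcal A(H)\|_2\ge\tfrac12\sqrt m \tag{6.7}$$

with probability at least $1-2e^{-u^2}$. For a minimizer $\hat X$, the error $\hat H=\hat X-X^\natural$ satisfies

$$\|\mathcal A(\hat H)\|_2^2\le2\langle z,\mathcal A(\hat H)\rangle . \tag{6.8}$$

If $\sigma=0$, then $z=0$ almost surely by (T), and we are done. So let $\sigma>0$.

Suppose first that the designs are Gaussian. Fix $H$ with rows in $\mathcal L$ and $\|H\|_F=1$. Split each column of $H$ into its component along $x_0$ and the orthogonal remainder. The products with the remainders are centered and independent of $z$. Since $H^{\mathsf T}x_0\in\mathcal L$,

$$\mathbb E[z_i\,\mathcal A(H)_i]=\langle\mu-\mu_{\mathcal L},H^{\mathsf T}x_0\rangle=0 .$$

The variables $z_i\mathcal A(H)_i$ are independent, with sub-exponential norm at most $C\sigma$. For a suitable numerical constant $C_2$, the event $\mathcal B=\{\|z\|_2\le C_2\sigma\sqrt m\}$ has probability at least $1-e^{-m}$. Define

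$$Z_H=\mathbf 1_{\mathcal B}\,\frac{\langle z,\mathcal A(H)\rangle}{\sigma\sqrt m}.$$

For $v\le2C_2\sqrt m$, Bernstein's inequality gives $\mathbb P[|Z_H|>v]\le2e^{-cv^2}$. For larger $v$, the event $|Z_H|>v$ implies $\|\mathcal A(H)\|_2>\sqrt m+v/(2C_2)$, and Gaussian concentration gives the same bound. Thus $\|Z_H\|_{\psi_2}\lesssim1$.

Now return to Model 2.4. The variable $Z_H$ depends only on the noise and on the products $A^jx_0$ and $A^jh^j$, where $h^j$ is the $j$-th column of $H$. By (T), we still have $\|Z_H\|_{\psi_2}\lesssim1$, and $\mathbb P[\mathcal B]\ge1-2e^{-m}$. As $Z_H$ is linear in $H$, (F1) yields

$$\sup_{H\in S}|\langle z,\mathcal A(H)\rangle|\lesssim\sigma\sqrt m\,(w+u)\lesssim\sigma\delta m$$

with probability at least $1-Ce^{-u^2}$. Together with (6.7) and (6.8), this gives $\|\hat H\|_F\lesssim\sigma\delta$. ∎

*Proof of Theorem 3.1.* By scaling, let $V=1$. Put $p=mn$, $\kappa=(s+M)\log(2p)$ and $\bar A=M^{-1/2}\sum_jA^j$. The assumption on $m$ implies $M\le\kappa\le m\le p$. By (T) and (6.6), the following hold except with probability $C/p$:

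1. All entries of all $A^j$ have modulus at most $p$.
2. $\frac12\sqrt m\le\|\bar Ah\|_2\le2\sqrt m$ for all unit vectors $h$ with $\|h\|_1\le2\sqrt s$.

Let $z=\sum_j\big(f_j(A^jx_0)-\bar\mu A^jx_0\big)$, where $f_j$ acts entrywise. We claim that, except with probability $C/p$,

$$|\langle z,\bar Ah\rangle|\lesssim\sqrt{Mm\kappa} \tag{6.9}$$

for all admissible $x_0,f_1,\dots,f_M$ and all $s$-sparse unit vectors $h$.

The claim implies the theorem. The error $\hat h=\hat x-\bar\mu x_0$ satisfies $\|\hat h\|_1\le2\sqrt s\|\hat h\|_2$. It is therefore a sum of $s$-sparse vectors whose norms add up to at most $3\|\hat h\|_2$. Now insert (6.9) and item 2 into the optimality condition $\sqrt M\|\bar A\hat h\|_2^2\le2\langle z+e,\bar A\hat h\rangle$.

*Reduction to steps.* The vector $z$ is linear in $(f_1,\dots,f_M)$. Write $f_j$ as a difference of two increasing functions and apply the layer-cake formula. This expresses $f_j$ as a mixture, of total weight at most one, of the centered steps

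$$v\mapsto\pm\big(\mathbf 1\{v>\tau\}-\mathbb P[g>\tau]\big),\qquad g\sim\mathcal N(0,1),$$

and their versions with $v\ge\tau$. So it suffices to treat the case where each $f_j$ is such a step, with threshold $\tau_j$. Then $|\mu_j|$ is the standard normal density at $\tau_j$.

*A finite set of configurations.* Let $x',h'$ range over a $p^{-5}$-net of the $s$-sparse unit vectors. Let the thresholds $\tau_j'$ range over $p^{-3}\mathbb Z\cap[-2p^2,2p^2]$, and allow all signs. There are at most $e^{C\kappa}$ configurations. Denote the corresponding residuals by $z'$.

Fix a configuration, and let the designs be Gaussian. The variables $z_i'(\bar Ah')_i$ are independent and centered, with sub-exponential norm at most $C\sqrt M$. By Bernstein's inequality,

$$|\langle z',\bar Ah'\rangle|\le C'\sqrt{Mm\kappa},$$

except with probability $2e^{-cC'\kappa}$. Call a pair $(i,j)$ *critical* if $|\langle a_i^j,x'\rangle-\tau_j'|\le2p^{-3}$. These events are independent, and their probabilities sum to at most one. So there are at most $C'\kappa$ critical pairs, except with probability $e^{-cC'\kappa}$.

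By (T) and a union bound with $C'$ large, both estimates hold for our designs and all configurations, except with probability $C/p$.

*Rounding.* Round $x_0$, $h$ and the thresholds to the nearest configuration. By item 1, all readings have modulus at most $p^2$ and change by at most $p^{-3}$. An indicator can therefore change only at a critical pair. Each row contains at most $M$ such pairs, so these changes have Euclidean norm at most $\sqrt{C'M\kappa}$.

The centering constants and the $\mu_j$ change by at most $p^{-3}$. It follows that $\|z-z'\|_2\le\sqrt{C'M\kappa}+4$. We also have $\|z'\|_2\le3M\sqrt m$ and $\|\bar A(h-h')\|_2\le\sqrt{mM}\,p^{-3}$. Hence

$$|\langle z,\bar Ah\rangle-\langle z',\bar Ah'\rangle|\le2\sqrt m\,\|z-z'\|_2+3\lesssim\sqrt{Mm\kappa},$$

which proves (6.9). ∎

*Proof of Corollary 3.2.* Condition on the noise, on the randomness of the algorithm, and on all designs except $A^j$. The experiment is then an $(r+1)$-step strategy for $A^j$, whose first query is $x_0$. Replace the designs by Gaussian matrices one at a time. ∎

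## A Appendix

### A.1 Proof of Proposition 6.2 (Adaptive Queries)

Put $r'=\min\{2r,N\}$. For a subspace $S\subset\mathbb C^N$, let $\mathbb U_S$ be the group of unitary matrices that fix $S$ pointwise.

*Step 1: Continuous densities.* Suppose that $U$ has a continuous density $\phi$ with respect to Haar measure. Define $\phi_S(Q)=\int_{\mathbb U_S}\phi(QO)\,\mathrm dO$. If $S$ is spanned by $X\in\mathcal V_{r'}$, then $\phi_S(Q)$ is the density of $UX$ at $QX$. By (6.1) and continuity, it lies in $[1-\beta,1+\beta]$ for every $Q$. Further averaging gives the same bound for all $S$ with $\dim S\le r'$.

Run the strategy on a Haar unitary matrix $Q$. Let $S$ be the span of all $x_t$ and $Q^*z_t$, so that $\dim S\le r'$. Given the transcript, $Q$ is uniform on a coset of $\mathbb U_S$. This follows by induction over the queries. Given the earlier answers, the next query is fixed, and $Q=Q_0O$ with $Q_0$ fixed and $O$ Haar on the current subgroup. Revealing the image of a fixed vector under $O$ or $O^*$ leaves $Q$ uniform on the corresponding smaller coset. Therefore

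$$\mathbb P[\operatorname{Tr}(U)\in E]=\mathbb E\big[\phi(Q)\mathbf 1\{\operatorname{Tr}(Q)\in E\}\big]=\mathbb E\big[\phi_S(Q)\mathbf 1\{\operatorname{Tr}(Q)\in E\}\big],$$

and the claim follows in this case.

*Step 2: Continuous strategies.* Let $O_\eta$ be a random unitary matrix, independent of $U$, with a continuous density supported within distance $\eta$ of the identity. Then $O_\eta U$ satisfies (6.1) and has a continuous density, so Step 1 applies to it. If the query maps are continuous, the transcript is a continuous function of the matrix. Letting $\eta\to0$ gives both inequalities for non-negative bounded continuous test functions, and hence for all Borel sets.

*Step 3: Borel strategies.* By the theorems of Lusin and Tietze, each query map agrees with a continuous map outside a set that has probability at most $\eta$ under both transcript laws. For both $U$ and $Q$, the resulting continuous strategy produces the original transcript, except with probability $r\eta$. Apply Step 2 and let $\eta\to0$. ∎

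### A.2 Proof of Lemma 6.3 (Uncertainty Principle)

Each entry of $W=FD_2F$ is a sum of $N$ independent centered terms of modulus $1/N$. By Hoeffding's inequality, the bound on the entries fails with probability at most $4N^2e^{-\ell^2/4}$.

Let $\mathcal S$ be the set of $k$-sparse vectors in the unit ball of $\mathbb C^N$, and let $\xi_j$ be the diagonal entries of $D_2$. The largest norm of a $k\times k$ submatrix of $W$ equals

$$\sup_{x,z\in\mathcal S}\ \operatorname{Re}\sum_j\xi_j\,\overline{(F^*z)_j}\,(Fx)_j .$$

This process has sub-Gaussian increments in the metric $\|F(x-x')\|_\infty+\|F^*(z-z')\|_\infty$. The diameter of the index set is at most $4\sqrt{k/N}$.

For $\tau\in(0,1]$, the logarithm of the covering number of $\mathcal S$ in the norm $\|F\cdot\|_\infty$, at scale $\tau\sqrt{k/N}$, is at most

$$C\min\{\tau^{-2}\log^2N,\ k\log(3N/\tau)\}.$$

The second bound is the volumetric bound on each support. For the first, note that $\mathcal S$ lies in the convex hull of the $4N$ vectors obtained by multiplying the standard basis by $\pm\sqrt{2k}$ and $\pm\mathrm i\sqrt{2k}$. By Maurey's sampling argument, each point of this hull is within $C\sqrt{k\log N/(NL)}$ of an average of $L$ vertices. There are at most $(4N)^L$ such averages. The same bounds hold for $F^*$.

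Apply the tail form of Dudley's inequality [Ver18, Sec. 8.1], splitting the entropy integral at $\tau=1/N$. Except with probability $2e^{-\ell^2}$, the supremum is at most

$$C\sqrt{k/N}\,(\log^2N+\ell)\le2C\sqrt{c_1}\le\delta_0 .$$

Since $\ell$ is large, the two failure probabilities sum to at most $e^{-\ell^2/5}$. ∎
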